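\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\nc}{\newcommand}
\nc{\Z}{{\mathbb Z}} \nc{\R}{{\mathbb R}} \nc{\N}{{\mathbb N}}
\nc{\Q}{{\mathbb Q}} \nc{\C}{{\mathbb C}} \nc{\db}{{\mathbb D}}
\nc{\bbP}{{\mathbb P}} \nc{\bbA}{{\mathbb A}}
\nc{\mm}{{\mathfrak m}} \nc{\ol}{\overline}
\nc{\bfs}{{\bf s}} \nc{\bfp}{{\bf p}} \nc{\bfu}{{\bf u}} \nc{\bfb}{{\bf b}}
\nc{\bfgl}{{\boldsymbol\lambda}}
\nc{\calA}{{\mathcal A}} \nc{\calB}{{\mathcal B}} \nc{\calH}{{\mathcal H}}
\nc{\calI}{{\mathcal I}} \nc{\calQ}{{\mathcal Q}} \nc{\calR}{{\mathcal R}}
\nc{\om}{\omega} \nc{\vep}{\varepsilon} \nc{\dch}{{\rm dch}}

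\begin{document}

\title[Motivic Duality between MZSV and Euler Sums]
{On the Motivic Duality between Multiple Zeta Star Values and Euler Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hessami Pilehrood, Hessami Pilehrood and Zhao showed that each convergent multiple zeta star value is, up to sign, a single Euler $\sharp$ sum, and Glanois conjectured that this duality is motivic. We prove her conjecture and extend it to all divergent indices, where an explicit gamma factor appears. In fact the duality is induced by a morphism of mixed Tate motives. The same argument lifts the multivariable duality of Hirose and Sato, at arbitrary algebraic points, to a morphism of mixed Hodge structures. We also prove the motivic form of the conjecture of Ihara \emph{et al.}\ with the best possible coefficient ring: the Hoffman $\star$-elements form a basis of the motivic multiple zeta values over $\Z_{(2)}$, and over no smaller ring.
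\end{abstract}

\maketitle

\section{Introduction}
Multiple zeta values (MZV) and their alternating versions, the Euler sums, are periods of mixed Tate motives \cite{DG}. An identity between their motivic versions is stronger than the corresponding identity between real numbers. It can be conjugated by the motivic Galois group, and it can be used in proofs of linear independence such as Brown's \cite{Brown}. In this paper we lift the duality between multiple zeta star values (MZSV) and Euler sums to the motivic level.

We use the notation of \cite{HHZ}. Let $\db=\N\cup\{\bar k:k\in\N\}$, with $|k|=|\bar k|=k$, $\sgn(k)=1$ and $\sgn(\bar k)=-1$. The element $a\oplus b$ has absolute value $|a|+|b|$ and sign $\sgn(a)\sgn(b)$. For $\bfs=(s_1,\dots,s_d)\in\db^d$ with $s_1\ne1$, put
\begin{equation}\label{equ:defs}
\zeta(\bfs)=\sum_{k_1>\dots>k_d\ge1}\prod_{j=1}^d\frac{\sgn(s_j)^{k_j}}{k_j^{|s_j|}},\qquad
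\zeta^\star(\bfs)=\sum_{\bfp}\zeta(\bfp),\qquad
\zeta^\sharp(\bfs)=\sum_{\bfp}2^{\ell(\bfp)}\zeta(\bfp).
\end{equation}
Here $\bfp$ is obtained from $\bfs$ by changing any set of commas into $\oplus$, and $\ell(\bfp)$ is its length.

\begin{defn}\label{defn:lambda}
For $\bfs\in\N^d$, cut the binary string $10^{s_1-1}10^{s_2-1}\cdots10^{s_d-1}$ between every two equal neighbors. Let $n_1,\dots,n_m$ be the lengths of the resulting blocks. We obtain $\bfgl(\bfs)\in\db^m$ from $(n_1,\dots,n_m)$ by putting a bar on each even entry. The sign $\iota_\bfs$ is $1$ if the string ends in $1$, and $-1$ otherwise.
\end{defn}

This is the block decomposition of Charlton \cite{Charlton}. For example, $(3,1,2)$ gives $10|01|10$, so $\bfgl(3,1,2)=(\bar2,\bar2,\bar2)$. Ohno and Zudilin \cite{OZ} conjectured the Two-one formula, and Zhao \cite{Zhao} proved it. Hessami Pilehrood, Hessami Pilehrood and Zhao obtained the following extension, together with a $q$-analog.

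\begin{thm}\label{thm:HHZ} \emph{(\cite[Theorem~1.4]{HHZ})}
If $\bfs\in\N^d$ and $s_1>1$, then $\zeta^\star(\bfs)=\iota_\bfs\,\zeta^\sharp(\bfgl(\bfs))$.
\end{thm}

To compare this with the original statement, write $\bfs=(\{2\}^{a_0},c_1,\{2\}^{a_1},\dots,c_r,\{2\}^{a_r})$ with all $c_j\ne2$. Let $\delta_j$ be $1$ if $c_j=1$ and $0$ otherwise. An entry $2$ causes no cut. The entry $c_j$ gives $2-\delta_j$ letters to the block on its left and $1-\delta_j$ letters to the block on its right, with $\max(c_j-3,0)$ blocks of length one in between. The remaining blocks therefore have lengths $2a_0+2-\delta_1$, $2a_j+3-\delta_j-\delta_{j+1}$ and $2a_r+1-\delta_r$, which are the numbers $A_j$ of \cite{HHZ}.

Let $\zeta^\mm(\bfs)$ denote the motivic Euler sum, shuffle regularized with $\zeta^\mm(1)=0$ when $s_1=1$. Define $\zeta^{\star,\mm}$ and $\zeta^{\sharp,\mm}$ as in \eqref{equ:defs}, with value $1$ on the empty index. Glanois conjectured that Theorem~\ref{thm:HHZ} holds for these elements \cite[Conjecture~4.5.1]{GlanoisThesis}; see also \cite{Glanois} and the end of the introduction of \cite{HHZ}. Our main result proves this conjecture and removes the hypothesis $s_1>1$. Put
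\begin{equation}\label{equ:beta}
\beta^\mm(u)=\sum_{j\ge0}\beta_j^\mm u^j
=\exp\bigg(\sum_{n\ge2}\frac{(-1)^n(2^n-2)}{n}\,\zeta^\mm(n)u^n\bigg).
\end{equation}
The period of this series is $\beta(u)=\Gamma(1+2u)/\Gamma(1+u)^2=1+\zeta(2)u^2-2\zeta(3)u^3+\cdots$.

\begin{thm}\label{thm:main}
Let $\bfs\in\N^d$ be arbitrary, and suppose that it begins with exactly $l\ge0$ entries equal to $1$. Then
\begin{equation}\label{equ:main}
\iota_\bfs\,\zeta^{\sharp,\mm}(\bfgl(\bfs))=\sum_{j=0}^l\beta_j^\mm\,\zeta^{\star,\mm}(s_{j+1},\dots,s_d).
\end{equation}
In particular, $\zeta^{\star,\mm}(\bfs)=\iota_\bfs\,\zeta^{\sharp,\mm}(\bfgl(\bfs))$ whenever $s_1>1$.
\end{thm}

For instance,
\[
\zeta^{\star,\mm}(3,1,2)=-\zeta^{\sharp,\mm}(\bar2,\bar2,\bar2),\qquad
\zeta^{\star,\mm}(1,1,2)+\zeta^\mm(2)^2=-\zeta^{\sharp,\mm}(1,1,\bar2).
\]

The closest earlier work is that of Hirose and Sato \cite{HS}. They rewrote Theorem~\ref{thm:HHZ} as an identity of iterated integrals and extended it, as an identity of complex numbers, to arbitrary singular points. We lift this extension as well. Let $S\subset\ol\Q$ be a finite set with at least two elements and let $X=\bbA^1\setminus S$, with coordinate $T$. For $a,b\in S$ put
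\[
y_a=\sqrt{T-a},\qquad \eta_a=-\frac{dT}{T-a},\qquad f_{a,b}=-\frac{dT}{y_ay_b}.
\]
Up to sign these are the forms of \cite{HS}. The $f_{a,b}$ live on the cover $C\to X$ obtained by adjoining all the $y_a/y_b$, which has genus $1+2^{|S|-3}(|S|-4)$. Call a path in $X(\C)$ from $\infty$ to $z\in S$ \emph{good} if it is smooth and simple, begins along the positive real axis, ends along $z+\R_{>0}$, and the net change of $\arg(T-z)$ along it is zero. A simple path can be made good by modifying it near its ends. The motivic integrals $I^\mm_\gamma$ below are defined in Section~\ref{sec:prelim}. When $|S|\le3$ they are motivic periods of mixed Tate motives. In higher genus they are taken in the category of Hodge--de Rham realizations, in the manner of \cite{BrownNotes}.

\begin{thm}\label{thm:general}
Let $\gamma$ be a good path from $\infty$ to $z\in S$. Then for $a_0=z$ and all $a_1,\dots,a_n\in S$,
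\begin{equation}\label{equ:general}
\sum_{j=0}^n\beta_j^\mm\,I^\mm_\gamma(f_{a_0,a_1}\cdots f_{a_{n-j-1},a_{n-j}})
=\sum_{\substack{0\le j\le n\\ a_0=\dots=a_j}}\beta_j^\mm\,I^\mm_\gamma(\eta_{a_{j+1}}\cdots\eta_{a_n}).
\end{equation}
In particular, if $n\ge1$, $a_1\ne z$ and $b,c\in S$, then
\begin{equation}\label{equ:convergent}
I^\mm_\gamma\big(f_{a_0,a_1}\cdots f_{a_{n-1},a_n}(f_{a_n,b}-f_{a_n,c})\big)
=I^\mm_\gamma\big(\eta_{a_1}\cdots\eta_{a_n}(\eta_b-\eta_c)\big).
\end{equation}
\end{thm}

The period of \eqref{equ:convergent} is \cite[Theorem~7(1)]{HS}. Our proof does not compute the motivic coaction. We show instead that integrating the $f$-words along an \emph{arbitrary} path amounts, up to the gamma factors, to integrating the $\eta$-words along a rational combination of paths. This makes the duality a morphism of mixed Hodge structures (Theorem~\ref{thm:morphism}). We do not treat the $q$-analogs of \cite{HHZ}, or the other exponents allowed in \cite{HS}.

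An index with all entries in $\{2,3\}$ is called a \emph{Hoffman index}. Ihara \emph{et al.}\ \cite{IKOO} conjectured that the MZSV with Hoffman indices form a basis of the space of MZV. Spanning over $\Q$ was proved in \cite[Corollary~1.6]{HHZ}. Glanois \cite{Glanois} proved the motivic version conditionally on an analytic conjecture. She also proved, unconditionally, that the elements $\zeta^{\sharp,\mm}(\bfgl(\bfs))$ with $\bfs$ a Hoffman index form a $\Q$-basis of the motivic MZV. Hence the motivic version of the conjecture of Ihara \emph{et al.}\ follows at once from Theorem~\ref{thm:main}. Using a recent theorem of Hirose \cite{Hirose} on the non-star values, we can also determine which primes occur in the denominators. Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator, and let $\Lambda$ be the $\Z_{(2)}$-span of the motivic MZV.

\begin{thm}\label{thm:basis}
As $\bfs$ runs through the Hoffman indices, the elements $\zeta^{\star,\mm}(\bfs)$ form a $\Z_{(2)}$-basis of $\Lambda$, and so do the elements $\zeta^{\sharp,\mm}(\bfgl(\bfs))$. No proper subring of $\Z_{(2)}$ contains the coordinates of all motivic MZV in these bases.
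\end{thm}

Applying the period map, we get a statement about real numbers.

\begin{cor}
Each MZV of weight $w$ can be written in terms of the Hoffman $\star$-elements of weight $w$ using only rational coefficients with odd denominators.
\end{cor}

\section{Preliminaries and notations}\label{sec:prelim}
Let $k\subset\C$ be a number field. An object of the category $\calR_k$ of \emph{Hodge--de Rham realizations} consists of a finite dimensional $k$-vector space $M$ with filtrations $W$ and $F$ and, for each embedding $\sigma:k\to\C$, a $\Q$-form $M_\sigma$ of $M\otimes_\sigma\C$ which makes it a mixed Hodge structure. Morphisms are the $k$-linear maps respecting $W$, $F$ and all the $M_\sigma$. The realization functor from mixed Tate motives over $k$ to $\calR_k$ is fully faithful, and its essential image is stable under subobjects \cite[Proposition~2.14]{DG}.

Write $M_B$ for the $\Q$-form attached to the given embedding. The ring of \emph{motivic periods} is spanned by the symbols $[M,\om,\gamma]$, bilinear in $\om\in M$ and $\gamma\in M_B^\vee$, subject to
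\begin{equation}\label{equ:functorial}
[M',\Theta\om,\gamma']=[M,\om,\gamma'\circ\Theta]\qquad\text{for every morphism }\Theta:M\to M'.
\end{equation}
Multiplication comes from the tensor product; see \cite{BrownNotes}. By the result just quoted, the motivic periods of mixed Tate motives over $k$ inject into this ring.

In an iterated integral $\int_\gamma\om_1\cdots\om_n$, the form $\om_1$ is the one nearest to the end of $\gamma$. We specify a tangential base point by a local parameter $\xi$. Paths then meet it along $\xi>0$, and divergent integrals are regularized by setting $\log\xi=0$. Let $U$ be a smooth affine curve over $k$ with two $k$-rational tangential base points. The functions on the unipotent path torsor form a commutative algebra $\calI(U)$ in the ind-category of $\calR_k$. We need the following standard facts \cite{Deligne,DG,Hain,HZ}.
\begin{enumerate}
\item[(a)] For each $\sigma$, the paths between the base points give algebra homomorphisms $\calI(U)_\sigma\to\Q$. They span the dual of every finite dimensional subspace.
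\item[(b)] Let $\om_1,\dots,\om_n$ be regular $1$-forms on $U$, defined over $k$, with at most simple poles at the punctures. The word $\om_1\cdots\om_n$ defines an element of $F^n\cap W_{2n}$ in $\calI(U)$, whose value on a path is its regularized iterated integral.
\item[(c)] If $U=\bbA^1\setminus S$ with $S\subset k$, then $\calI(U)$ is the realization of an ind-mixed Tate motive. The words in the $\eta_a$ form a basis. Those of length $\ge n$ span $F^n$, and those of length $\le n$ span $W_{2n}=W_{2n+1}$.
\end{enumerate}
We put $I^\mm_\gamma(\om_1\cdots\om_n)=[\calI(U),\om_1\cdots\om_n,\gamma]$.

On $X$ we use the base point $1/T$ at $\infty$ and the base point $T-z$ at $z\in S$. The cover $C\to X$ is unramified over $\infty$ and has ramification index $2$ over each point of $S$, so the $f_{a,b}$ have at most simple poles. Paths on $C$ start at the point over $\infty$ where all $y_a/y_b=1$, with parameter $1/(4T)$. They end at a point over $z$, with a parameter $\xi$ such that $\xi^2=4(T-z)$. Such paths are exactly the lifts of the paths on $X$ from $\infty$ to $z$, and we denote a path and its lift by the same letter. We take $k$ large enough that all punctures and base points are defined over it.

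Let $X_0=\bbP^1\setminus\{0,1,\infty\}$, with coordinate $x$, base points $x$ at $0$ and $1-x$ at $1$, and straight path $\dch$. We use the same conventions on $\bbP^1\setminus\{0,\pm1,\infty\}$. Put $\om_0=dx/x$ and $\om_\tau=\tau\,dx/(1-\tau x)$ for $\tau=\pm1$. By definition, for every $\bfs\in\db^d$,
\begin{equation}\label{equ:EulerWord}
\zeta^\mm(\bfs)=I^\mm_\dch\big(\om_0^{|s_1|-1}\om_{\tau_1}\cdots\om_0^{|s_d|-1}\om_{\tau_d}\big),
\qquad \tau_j=\sgn(s_1)\cdots\sgn(s_j).
\end{equation}
The gamma factor will be carried by the following series, in which the exponential is taken for the shuffle product:
\[
\bfb(u)=\exp\bigg(\sum_{n\ge2}\frac{(-1)^n(2^n-2)}{n}\,(\om_0^{n-1}\om_1)\,u^n\bigg)\in\calI(X_0)[[u]].
\]

\begin{lem}\label{lem:b}
The coefficient of $u^j$ in $\bfb(u)^{\pm1}$ lies in $F^j\cap W_{2j}$, and $I^\mm_\dch(\bfb(u))=\beta^\mm(u)$. For every path $\rho$ on $X_0$ from $0$ to $1$ we have
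\[
\int_\rho\bfb(u)^{\pm1}\in\beta(u)^{\pm1}\,\Q[[2\pi iu]].
\]
\end{lem}
\begin{proof}
The first two claims follow from (a), (b) and \eqref{equ:beta}. Every branch of ${\rm Li}_n(x)$ differs from the principal one by a homogeneous polynomial of degree $n$ in $2\pi i$ and $\log x$ with rational coefficients. Hence $\int_\rho\om_0^{n-1}\om_1\in\zeta(n)+\Q(2\pi i)^n$ for $n\ge2$. Now exponentiate.
\end{proof}

\section{Connection and monodromy identities}\label{sec:monodromy}
In this section we work over $\C$. Fix $w\in\N$. Let $\calA$ be the $\C$-algebra generated by orthogonal idempotents $\Pi_a$ ($a\in S$) with sum $1$ and by one more element $A$, in which every monomial containing $A$ more than $w$ times is set to zero. It has the basis
\[
[a_0,\dots,a_n]=\Pi_{a_0}A\Pi_{a_1}\cdots A\Pi_{a_n}\qquad(0\le n\le w).
\]
Put $A_a=\Pi_aA\Pi_a$. For any path $\gamma$ on $X$ from $\infty$ to $a\in S$, define
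\[
\Phi_\gamma=\sum\Big(\int_\gamma\eta_{a_1}\cdots\eta_{a_n}\Big)[a_0,\dots,a_n],\qquad
\Psi_\gamma=\sum\Big(\int_\gamma f_{a_0,a_1}\cdots f_{a_{n-1},a_n}\Big)[a_0,\dots,a_n],
\]
where both sums run over the basis elements with $a_0=a$.

These series are connection coefficients of two differential equations. Put $Z=\sum_aa\Pi_a$ and $D=\sum_ay_a\Pi_a$, so that $D^2=T-Z$. We take $y_a\sim\sqrt T>0$ at the start of each path. Let
\[
\Omega^\star=\sum_aA\Pi_a\,\eta_a=-AD^{-2}\,dT,\qquad
\Omega^\sharp=\sum_{a,b}\Pi_aA\Pi_b\,f_{a,b}=-D^{-1}AD^{-1}\,dT.
\]
Let $L^\star$ and $L^\sharp$ be the solutions of $dL^\star=\Omega^\star L^\star$ and $dL^\sharp=\Omega^\sharp L^\sharp$ given near $\infty$ by
\begin{equation}\label{equ:atInfinity}
L^\star=(1+O(1/T))\,T^{-A},\qquad L^\sharp=(1+O(1/T))\,(4T)^{-A},
\end{equation}
with first factors holomorphic at $\infty$. Continue them along $\gamma$ and put $h=T-a$. For small $h>0$,
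\begin{equation}\label{equ:local}
L^\star=K^\star(h)\,h^{-A\Pi_a}R^\star,\qquad L^\sharp=K^\sharp(y_a)\,(4h)^{-A_a}R^\sharp.
\end{equation}
Here $K^\star$ and $K^\sharp$ are holomorphic at $0$ with value $1$, and they are uniquely determined because the residues are nilpotent. The constants $R^\star$ and $R^\sharp$ are the sums of the regularized iterated integrals of $\Omega^\star$ and $\Omega^\sharp$. Thus $\Pi_aR^\star=\Phi_\gamma$ and $\Pi_aR^\sharp=\Psi_\gamma$.

Now put $V^\star=D^{-2}L^\star$ and $V^\sharp=D^{-1}L^\sharp$. Differentiation gives
\begin{equation}\label{equ:Okubo}
(T-Z)\frac{dV^\star}{dT}=-(A+1)V^\star,\qquad (T-Z)\frac{dV^\sharp}{dT}=-\big(A+\tfrac12\big)V^\sharp.
\end{equation}
Since $\Pi_ah^{-A\Pi_a}=h^{-A_a}\Pi_a$, it follows from \eqref{equ:local} that, as $h\to0^+$,
\begin{equation}\label{equ:asymp}
\begin{split}
\Pi_aV^\star&=h^{-1-A_a}\,\Phi_\gamma+O(|\log h|^w),\\
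\Pi_aV^\sharp&=y_a^{-1}(4h)^{-A_a}\,\Psi_\gamma+O(|\log h|^w).
\end{split}
\end{equation}

The systems \eqref{equ:Okubo} are of Okubo type and are related by an Euler transform, whose effect on connection coefficients is classical (see \cite{BJL}). The next lemma is an instance of this, and it can be viewed as a regularized form of \cite[Theorem~7(1)]{HS}. We prove it in the form we need.

\begin{lem}\label{lem:connection}
If $\gamma$ is a good path from $\infty$ to $a$, then $\Psi_\gamma\,\beta(A)=\beta(A_a)\,\Phi_\gamma$.
\end{lem}
\begin{proof}
By Euler's beta integral and the duplication formula, for $h>0$ and nilpotent $N$,
\begin{equation}\label{equ:betaIntegral}
\int_0^\infty r^{-1/2}(h+r)^{-1-N}\,dr=\pi\,h^{-1/2}(4h)^{-N}\beta(N).
\end{equation}
For $T$ on $\gamma$, put
\[
E(T)=\int_T^\infty(T'-T)^{-1/2}\,V^\star(T')\,dT',
\]
where we integrate backwards along $\gamma$. As $\gamma$ is simple, $(T'-T)^{1/2}$ has a continuous branch on the set of pairs in which $T'$ precedes $T$. We take the branch that is positive on the initial ray. As $\gamma$ is good, this branch and $y_a$ are also positive on the final segment. The function $E$ continues analytically along $\gamma$ by this same formula.

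On the initial ray we have $E(T)=\int_0^\infty r^{-1/2}V^\star(T+r)\,dr$. Writing $T-Z=(T+r-Z)-r$, using \eqref{equ:Okubo} and integrating by parts, we find
\[
(T-Z)E'=-(A+1)E-\int_0^\infty r^{1/2}(V^\star)'(T+r)\,dr=-\big(A+\tfrac12\big)E.
\]
The boundary terms vanish because $V^\star=O(T^{-1}\log^wT)$. So $E$ is $V^\sharp$ times a constant on the right. Letting $T\to+\infty$ and using \eqref{equ:atInfinity} and \eqref{equ:betaIntegral}, we get
\begin{equation}\label{equ:Euler}
E=\pi\,V^\sharp\beta(A).
\end{equation}
By analytic continuation this holds along all of $\gamma$.

Now let $T=a+h$ with $h\to0^+$. The part of the integral $\Pi_aE$ outside a fixed final segment is bounded. The contribution of the error term in \eqref{equ:asymp} is bounded too, since $r^{-1/2}|\log r|^w$ is integrable at $0$. Therefore \eqref{equ:betaIntegral} gives
\[
\Pi_aE=\pi\,h^{-1/2}(4h)^{-A_a}\beta(A_a)\,\Phi_\gamma+O(1).
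\]
On the other hand, by \eqref{equ:Euler} and \eqref{equ:asymp},
\[
\Pi_aE=\pi\,h^{-1/2}(4h)^{-A_a}\,\Psi_\gamma\,\beta(A)+O(|\log h|^w).
\]
Multiply both expressions on the left by $h^{1/2}(4h)^{A_a}$ and let $h\to0$.
\end{proof}

To pass to arbitrary paths, we use the familiar fact that the local monodromies of an Okubo system can be recovered from their product.

\begin{lem}\label{lem:factor}
Let $\calB\subset\calA$ be a $\Q$-subalgebra of finite dimension over $\Q$ which contains orthogonal idempotents $P_1,\dots,P_r$. Let $M_j\in1+\calA P_j$ be invertible. If $M_1\cdots M_r\in\calB$, then every $M_j$ is a unit of $\calB$.
\end{lem}
\begin{proof}
Put $M=M_1\cdots M_r$. We have $M_jP_1=P_1$ for $j>1$, and $M_1(1-P_1)=1-P_1$. Hence $M_1=1-P_1+MP_1\in\calB$. Since $M_1$ is not a zero divisor and $\calB$ has finite dimension, $M_1$ is a unit of $\calB$. Thus $M_2\cdots M_r\in\calB$, and we conclude by induction.
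\end{proof}

The next lemma is the key step. Fix $z\in S$, and let $\calQ\subset\Pi_z\calA$ be the $\Q$-span of the $\Phi_\delta$, where $\delta$ runs through all paths on $X$ from $\infty$ to $z$.

\begin{lem}\label{lem:rational}
The space $\calQ$ is stable under left multiplication by $2\pi iA_z$ and right multiplication by $2\pi iA$. For every path $\delta$ from $\infty$ to $z$,
\[
\beta(A_z)^{-1}\,\Psi_\delta\,\beta(A)\in\calQ.
\]
\end{lem}
\begin{proof}
Choose good paths $\gamma_a$ from $\infty$ to $a$, for $a\in S$, which share an initial ray and are otherwise disjoint. Let $\ell_a$ be the loop that follows $\gamma_a$, circles $a$ once counterclockwise and returns. These loops generate the fundamental group of $X(\C)$, and their product in a suitable order is a large circle. Continuation along $\ell_a$ multiplies the solutions $V^\star$ and $V^\sharp$ of \eqref{equ:Okubo} on the right by invertible constants $M_a^\star$ and $M_a^\sharp$. By \eqref{equ:atInfinity}, in a suitable order,
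\begin{equation}\label{equ:product}
\prod_aM_a^\star=e^{-2\pi iA},\qquad\prod_aM_a^\sharp=-e^{-2\pi iA}.
\end{equation}

We compute the factors from \eqref{equ:local} with $\gamma=\gamma_a$. Clearly $M_a^\star=(R^\star)^{-1}e^{-2\pi iA\Pi_a}R^\star$. Put $J=1-2\Pi_a$, an involution commuting with $D$ and $A_a$. The substitution $y_a\mapsto-y_a$ changes $D$ into $JD$ and $\Omega^\sharp$ into $J\Omega^\sharp J$. By uniqueness, $K^\sharp(-y_a)=JK^\sharp(y_a)J$. Hence $M_a^\sharp=(R^\sharp)^{-1}Je^{-2\pi iA_a}R^\sharp$. Both $e^{-2\pi iA\Pi_a}$ and $Je^{-2\pi iA_a}$ lie in $1+\calA\Pi_a$, so
\begin{equation}\label{equ:shape}
M_a^\star\in1+\calA\,\Phi_{\gamma_a},\qquad M_a^\sharp\in1+\calA\,\Psi_{\gamma_a}.
\end{equation}

The element $\Phi=\sum_a\Phi_{\gamma_a}$ has constant term $1$ and is therefore invertible. The elements $P_a=\Phi^{-1}\Pi_a\Phi$ are orthogonal idempotents with sum $1$, and $\Phi_{\gamma_a}=\Phi P_a$. By \eqref{equ:shape} and Lemma~\ref{lem:connection},
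\[
M_a^\star\in1+\calA P_a,\qquad\beta(A)^{-1}M_a^\sharp\,\beta(A)\in1+\calA P_a.
\]
Let $\calB$ be the $\Q$-algebra generated by $2\pi iA$ and the $P_a$. It is spanned over $\Q$ by the elements
\begin{equation}\label{equ:spanB}
(2\pi i)^nP_{a_0}AP_{a_1}\cdots AP_{a_n}\qquad(0\le n\le w).
\end{equation}
It contains $e^{-2\pi iA}$, which commutes with $\beta(A)$. By \eqref{equ:product} and Lemma~\ref{lem:factor}, all the $M_a^\star$ and $\beta(A)^{-1}M_a^\sharp\beta(A)$ are units of $\calB$. Consequently, the monodromies $M^\star$ and $M^\sharp$ along any loop satisfy
\begin{equation}\label{equ:inB}
M^\star\in\calB,\qquad\beta(A)^{-1}M^\sharp\beta(A)\in\calB.
\end{equation}

Every path $\delta$ from $\infty$ to $z$ is homotopic to a loop followed by $\gamma_z$. Along the loop $y_z$ changes at most by a sign, so \eqref{equ:asymp} gives $\Phi_\delta=\Phi_{\gamma_z}M^\star$ and $\Psi_\delta=\pm\Psi_{\gamma_z}M^\sharp$. The first equation shows that $\calQ\subset\Phi_{\gamma_z}\calB=\Phi P_z\calB$. By (a) and (c), $\calQ$ spans $\Pi_z\calA$ over $\C$. Counting the elements \eqref{equ:spanB} with $a_0=z$, we obtain
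\[
\dim_\Q\Phi P_z\calB\le\sum_{n=0}^w|S|^n=\dim_\C\Pi_z\calA\le\dim_\Q\calQ.
\]
Hence $\calQ=\Phi_{\gamma_z}\calB$. Now Lemma~\ref{lem:connection} and \eqref{equ:inB} yield
\[
\beta(A_z)^{-1}\Psi_\delta\,\beta(A)=\pm\Phi_{\gamma_z}\,\beta(A)^{-1}M^\sharp\beta(A)\in\calQ.
\]

The equality $\calQ=\Phi_{\gamma_z}\calB$ also gives stability on the right. Finally, appending to $\delta$ a small circle around $z$ multiplies $\Phi_\delta$ on the left by $e^{-2\pi iA_z}$. So $\calQ$ is stable under this unipotent operator, and hence under its logarithm.
\end{proof}

\section{Motivic identities: general case}
We now turn Lemma~\ref{lem:rational} into a morphism. Fix $z\in S$ and a base point of $C$ over $z$ as in Section~\ref{sec:prelim}. The algebra $\calA$ makes sense over any commutative ring of coefficients. Over $\calI(X_0)\otimes_k\calI(C)$, define $\Theta$ by
\begin{multline}\label{equ:Theta}
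\sum\Theta(\eta_{a_1}\cdots\eta_{a_n})\,[a_0,\dots,a_n]\\
=\bfb(A_z)^{-1}\Big(\sum(f_{a_0,a_1}\cdots f_{a_{n-1},a_n})\,[a_0,\dots,a_n]\Big)\,\bfb(A),
\end{multline}
where $a_0=z$ in both sums. The image of a word of length $n$ does not depend on $w\ge n$.

\begin{thm}\label{thm:morphism}
The $k$-linear map $\Theta:\calI(X)\to\calI(X_0)\otimes\calI(C)$ is a morphism of Hodge--de Rham realizations. If $|S|\le3$, it is induced by a morphism of ind-mixed Tate motives over $k$.
\end{thm}
\begin{proof}
By (b) and Lemma~\ref{lem:b}, $\Theta$ sends each word of length $n$ into $F^n\cap W_{2n}$. By (c), it respects both filtrations.

Next consider the $\Q$-forms for the given embedding $k\subset\C$. We encode a linear form $\phi$ on the words of length at most $w$ by the element $\sum\phi(\eta_{a_1}\cdots\eta_{a_n})[z,a_1,\dots,a_n]$ of $\Pi_z\calA$. By (a), $\phi$ is rational exactly when this element lies in $\calQ$. Also by (a), it suffices to show that $(\rho\otimes\delta)\circ\Theta$ is rational for all paths $\rho$ on $X_0$ and $\delta$ on $C$. By \eqref{equ:Theta} and Lemma~\ref{lem:b}, this linear form is encoded by
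\[
g_1(2\pi iA_z)\,\beta(A_z)^{-1}\,\Psi_\delta\,\beta(A)\,g_2(2\pi iA)
\]
for some $g_1,g_2\in\Q[[u]]$. This element belongs to $\calQ$ by Lemma~\ref{lem:rational}.

Any other embedding $\sigma$ carries $X$, $C$, their base points and $\Theta$ to objects of the same kind attached to $\sigma(S)$ and $\sigma(z)$. The same argument applies to them, so $\Theta$ is a morphism. If $|S|\le3$, then $C$ has genus zero, and the last claim follows from (c) and full faithfulness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose the base point of $C$ at which the lift of $\gamma$ ends. Lemma~\ref{lem:connection} says precisely that $(\dch\otimes\gamma)\circ\Theta=\gamma$ as linear forms on $\calI(X)$. Let $\Phi_\gamma^\mm$ and $\Psi_\gamma^\mm$ be defined like $\Phi_\gamma$ and $\Psi_\gamma$, with $I_\gamma^\mm$ in place of $\int_\gamma$. By Theorem~\ref{thm:morphism}, \eqref{equ:functorial} and Lemma~\ref{lem:b}, we have $\Phi_\gamma^\mm=\beta^\mm(A_z)^{-1}\Psi_\gamma^\mm\,\beta^\mm(A)$, that is,
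\[
\Psi_\gamma^\mm\,\beta^\mm(A)=\beta^\mm(A_z)\,\Phi_\gamma^\mm.
\]
The coefficient of $[a_0,\dots,a_n]$ in this identity is \eqref{equ:general}.

To get \eqref{equ:convergent}, subtract the identities \eqref{equ:general} for $(a_0,\dots,a_n,b)$ and $(a_0,\dots,a_n,c)$. On the left, the terms with $j\ge1$ do not involve the last point and cancel. On the right, only $j=0$ occurs because $a_1\ne a_0$.
\end{proof}

\section{Motivic identities: MZSV and Euler $\sharp$ sums}
In this section we take $S=\{0,1\}$ and $z=1$, and we let $\gamma$ be the real path from $+\infty$ to $1$, which is good. The substitution $T=1/x$ identifies $X$ with $X_0$ and gives
\[
\eta_0=\om_0,\qquad\eta_1=\om_0+\om_1.
\]
The substitution $T=(1+x)^2/(4x)$, $y_1/y_0=(1-x)/(1+x)$ identifies $C$ with $\bbP^1\setminus\{0,\pm1,\infty\}$. With $\kappa_\tau=\om_0+2\om_\tau$, it gives
\[
f_{0,1}=f_{1,0}=\om_0,\qquad f_{1,1}=\kappa_1,\qquad f_{0,0}=\kappa_{-1}.
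\]
In both cases $\gamma$ becomes $\dch$ and the base points become the standard ones. For $C$ this holds because $1/(4T)\sim x$ at $x=0$ and $2y_1\sim1-x$ at $x=1$. We may therefore take $k=\Q$. The translation between words and indices below is that of \cite[Theorem~3]{HS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vep_0\vep_1\cdots\vep_n$ be the binary string of Definition~\ref{defn:lambda}, so that $\vep_0=1$. Changing the $j$-th comma of an index into $\oplus$ replaces the letter $\om_{\tau_j}$ in \eqref{equ:EulerWord} by $\om_0$ and leaves the other letters unchanged. Hence
\begin{equation}\label{equ:starWord}
\zeta^{\star,\mm}(\bfs)=I_\gamma^\mm\big(\eta_{\vep_1}\cdots\eta_{\vep_n}(\eta_1-\eta_0)\big).
\end{equation}

Let $n_1,\dots,n_m$ be the block lengths of the string. Put $\tau_0=1$, and let $\tau_j$ be $1$ or $-1$ according as the $j$-th block ends in $1$ or $0$. Then $\tau_m=\iota_\bfs$. The first block begins with $1$, and every other block begins with the last digit of the preceding one. So $\tau_j/\tau_{j-1}=(-1)^{n_j-1}$, which is the sign of the $j$-th entry of $\bfgl(\bfs)$. The same observation about commas now gives
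\begin{equation}\label{equ:sharpWord}
\begin{split}
\iota_\bfs\,\zeta^{\sharp,\mm}(\bfgl(\bfs))
&=\tau_m\,I_\dch^\mm\big(\om_0^{n_1-1}\kappa_{\tau_1}\cdots\om_0^{n_{m-1}-1}\kappa_{\tau_{m-1}}\,\om_0^{n_m-1}(\kappa_{\tau_m}-\om_0)\big)\\
&=I_\gamma^\mm\big(f_{\vep_0,\vep_1}\cdots f_{\vep_{n-1},\vep_n}(f_{\vep_n,1}-f_{\vep_n,0})\big).
\end{split}
\end{equation}

Subtract \eqref{equ:general} for $(\vep_0,\dots,\vep_n,0)$ from \eqref{equ:general} for $(\vep_0,\dots,\vep_n,1)$. On the left the terms with $j\ge1$ cancel, leaving \eqref{equ:sharpWord}. On the right, a term with $j\le n$ occurs exactly when $\vep_0=\dots=\vep_j=1$, that is, when $j\le l$. By \eqref{equ:starWord} it equals $\beta_j^\mm\zeta^{\star,\mm}(s_{j+1},\dots,s_d)$. The term with $j=n+1$ occurs only for $\bfs=(\{1\}^{n+1})$, where it equals $\beta_{n+1}^\mm=\beta_l^\mm\zeta^{\star,\mm}(\emptyset)$. This proves \eqref{equ:main}.
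\end{proof}

\begin{rem}
For $S=\{0,\pm1\}$, the substitution $T=2x^2/(1+x^4)$ identifies $C$ with the complement in $\bbP^1$ of $0$, $\infty$ and the eighth roots of unity. In this case \eqref{equ:convergent} gives a motivic duality between the alternating star sums with $|s_1|>1$ and iterated integrals of level $8$.
\end{rem}

\section{An application: the Hoffman $\star$-basis}
In this section we prove Theorem~\ref{thm:basis}. Let $\calH$ be the $\Q$-algebra of motivic MZV. The elements $\zeta^\mm(\bfs)$ with Hoffman indices form a $\Q$-basis of $\calH$ by Brown \cite[Theorem~1.1]{Brown}, and a $\Z_{(2)}$-basis of $\Lambda$ by Hirose \cite[Theorem~4 and \S1.2]{Hirose}. The shuffle product shows that $\Lambda$ is a ring.

The \emph{level} of a Hoffman index is the number of its entries equal to $3$. Let $\calH_\ell$ be the $\Q$-span of the $\zeta^\mm(\bfs)$ of level at most $\ell$, with $\calH_\ell=0$ for $\ell<0$, and put $\Lambda_\ell=\Lambda\cap\calH_\ell$. We need Brown's computation of the coaction, which rests on Zagier's formula \cite{Zagier}.

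\begin{lem}\label{lem:Brown} \emph{(\cite[\S\S4--6]{Brown})}
There are derivations $\partial_r$ $(r\ge1)$ of $\calH$ such that, for every Hoffman index $\bfs$ of level $\ell$,
\begin{equation}\label{equ:Brown}
\partial_r\zeta^\mm(\bfs)\equiv
\sum_{\substack{\bfs=(\{2\}^b,3,\{2\}^a,\bfu)\\ a+b+1=r}}\frac1{2r}\binom{2r}{2b+1}\zeta^\mm(\bfu)
\pmod{2\Lambda_{\ell-1}+\calH_{\ell-2}}.
\end{equation}
\end{lem}
\begin{proof}
We only have to match normalizations; note that \cite{Brown} writes indices in the opposite order. Compose Brown's derivation $D_{2r+1}$ with a linear form on its left factor which sends the class of $\zeta^\mm(2r+1)$ to $1$. By Theorem~6.1 and Corollary~4.4 of \cite{Brown}, and the value $c_{12^n}=2(-1)^n$ found there, the resulting derivation satisfies \eqref{equ:Brown} with the coefficient replaced by
\[
2(-1)^r\bigg(\binom{2r}{2a+2}-(1-2^{-2r})\binom{2r}{2b+1}\bigg)\equiv(-1)^r2^{1-2r}\binom{2r}{2b+1}\pmod{2\Z}.
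\]
Now multiply by $(-1)^r2^{2r-2}/r\in\Z_{(2)}$.
\end{proof}

The coefficient in \eqref{equ:Brown} equals $\frac1{2b+1}\binom{2r-1}{2b}$, so it lies in $\Z_{(2)}$. It is symmetric in $a$ and $b$, and it equals $1$ when $a=0$. Let $G_\ell=\Lambda_\ell/(2\Lambda_\ell+\Lambda_{\ell-1})$. This is an ${\mathbb F}_2$-vector space with a basis given by the Hoffman indices of level $\ell$. By \eqref{equ:Brown}, $\partial_r$ maps $\calH_\ell/\calH_{\ell-1}$ to $\calH_{\ell-1}/\calH_{\ell-2}$ and respects the lattices defined by $\Lambda$. So it induces a map $G_\ell\to G_{\ell-1}$. The next lemma is essentially Brown's triangularity argument.

\begin{lem}\label{lem:G}
For $\ell\ge1$, the maps $\partial_r$ have no nonzero common kernel on $G_\ell$. The product of $\Lambda$ makes $G=\bigoplus_\ell G_\ell$ a graded ring, on which the $\partial_r$ are derivations.
\end{lem}
\begin{proof}
Given $0\ne g\in G_\ell$, choose an index $(\{2\}^b,3,\bfu)$ occurring in $g$ with $b$ minimal. By \eqref{equ:Brown}, $\bfu$ occurs in $\partial_{b+1}g$ with coefficient $1$. This proves the first claim. It follows by scaling that the $\partial_r$ have no nonzero common kernel on $\calH_\ell/\calH_{\ell-1}$ for $\ell\ge1$. Hence $\calH_\ell$ is the set of elements killed by all products of $\ell+1$ of the $\partial_r$. The Leibniz rule gives $\calH_\ell\calH_{\ell'}\subset\calH_{\ell+\ell'}$, and the second claim follows.
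\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
The stuffle product holds for motivic MZV \cite{Souderes}. It implies the well-known antipode relation (see \cite{IKOO}): for every nonempty Hoffman index,
\begin{equation}\label{equ:antipode}
\sum_{j=0}^d(-1)^j\,\zeta^\mm(s_j,\dots,s_1)\,\zeta^{\star,\mm}(s_{j+1},\dots,s_d)=0.
\end{equation}
By induction on $d$, we get $\zeta^{\star,\mm}(\bfs)\in\Lambda_\ell$ when $\bfs$ has level $\ell$. Let $H,H^\star\in G\langle\!\langle x_2,x_3\rangle\!\rangle$ be the series in which the coefficient of $x_{s_1}\cdots x_{s_d}$ is the class in $G_\ell$ of $\zeta^\mm(\bfs)$ and of $\zeta^{\star,\mm}(\bfs)$, respectively. Denote reversal of words by a tilde. Then \eqref{equ:antipode} and \eqref{equ:Brown} read
\[
\widetilde HH^\star=1,\qquad\partial_rH=p_rH,\qquad\text{where}\quad
p_r=\sum_{a+b+1=r}\frac1{2r}\binom{2r}{2b+1}x_2^bx_3x_2^a.
\]
Since $\widetilde p_r=p_r$, we have $\partial_r\widetilde H=\widetilde Hp_r$. Applying $\partial_r$ to $\widetilde HH^\star=1$, and recalling that the characteristic is $2$, we find $\partial_rH^\star=p_rH^\star$. Thus
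\begin{equation}\label{equ:difference}
\partial_r(H^\star-H)=p_r(H^\star-H)\qquad(r\ge1).
\end{equation}

We claim that $H^\star=H$. In level $0$ we have $\zeta^{\star,\mm}(\{2\}^n)=\mu_n\zeta^\mm(\{2\}^n)$ for some $\mu_n\in\Q$. The classical evaluations $\zeta^\star(\{2\}^n)=2(1-2^{1-2n})\zeta(2n)$ and $\zeta(\{2\}^n)=\pi^{2n}/(2n+1)!$ show that
\[
\mu_n=(2^{2n}-2)(2n+1)\,|B_{2n}|\qquad(n\ge1),
\]
where $B_{2n}$ is the Bernoulli number. By the von Staudt--Clausen theorem, $\mu_n$ is a unit of $\Z_{(2)}$. So $H^\star$ and $H$ agree in level $0$. If they agree in level $\ell-1$, then by \eqref{equ:difference} every coefficient of $H^\star-H$ of level $\ell$ is killed by all the $\partial_r$, and it vanishes by Lemma~\ref{lem:G}. This proves the claim.

In each weight, the matrix expressing the $\zeta^{\star,\mm}(\bfs)$ in terms of the $\zeta^\mm(\bfs)$ is therefore unitriangular modulo $2$ when the indices are ordered by level. Hence it is invertible over $\Z_{(2)}$, and the $\zeta^{\star,\mm}(\bfs)$ form a basis of $\Lambda$. By Theorem~\ref{thm:main}, the elements $\zeta^{\sharp,\mm}(\bfgl(\bfs))$ are the same up to sign.

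Finally, let $p$ be an odd prime and take $2n+1=p^2$. The denominator of $B_{2n}$ is squarefree, so $p$ divides the numerator of $\mu_n$. Since $\zeta^\mm(\{2\}^n)=\mu_n^{-1}\zeta^{\star,\mm}(\{2\}^n)$, a subring of $\Q$ containing all the coordinates contains $1/p$. As $p$ was arbitrary, it contains $\Z_{(2)}$.
\end{proof}

\end{document}
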